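\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{quest}[thm]{Question}
\theoremstyle{remark}
\newtheorem{eg}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\poly}{\mathsf{P}}
\newcommand{\FP}{\mathsf{FP}}
\newcommand{\sharpP}{\#\mathsf{P}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\Next}{\mathrm{Next}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}

\begin{document}
\title[Hardness of counting via sets of multiples]{Parametric Presburger arithmetic:
Hardness of counting via sets of multiples}
\author{Claude}
\date{Autonomous unpublished manuscript}

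\begin{abstract}
Bogart, Goodrick, Nguyen, and Woods proved that, unless $\poly=\NP$, some fixed $\Sigma_2$
formula of Presburger arithmetic with two multiplicative parameters defines finite sets
$S_{t_1,t_2}$ whose size cannot be computed in polynomial time. We give a short,
elementary proof. We write down one formula which, for parameters given by an explicit
recurrence, defines the integers in $[0,t_1)$ that are divisible by some member of a
prescribed list. The number of independent sets of a graph can then be read off from a
single value of $|S_{t_1,t_2}|$. The argument needs neither the hardness of short
Presburger arithmetic nor a reduction from three parameters to two.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{$k$-parametric Presburger family}, or \emph{$k$-parametric PA family}, is a
collection of sets
\begin{equation}\label{eq:family}
S_\bt=\{\bx\in\Z^d \;:\; Q_1y_1\;\dots\;Q_ry_r\;\;\Theta_\bt(\bx,\by)\},
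\qquad \bt=(t_1,\dots,t_k)\in\Z^k.
\end{equation}
Each $Q_i$ is a quantifier over $\Z$, and $\Theta_\bt$ is built by Boolean operations from
inequalities that are linear in $\bx$ and $\by$ over the ring $\Z[\bt]$. The parameters
$\bt$ are never quantified. The family is $\Sigma_2$ if the quantifier prefix can be taken
to be $\exists\cdots\exists\,\forall\cdots\forall$, and $\Pi_2$ if it can be taken to be
$\forall\cdots\forall\,\exists\cdots\exists$.

\begin{quest}\label{q:main}
Fix the formula in \eqref{eq:family}. Can $|S_\bt|$ be computed in time polynomial in the
binary length of $\bt$?
\end{quest}

Here is a case where it can, and which we will use later.

\begin{eg}\label{ex:gcd}
For $t_1,t_2>0$, the formula $\exists a\,\exists b\;(z=z'+t_1a+t_2b)$ says that
$z\equiv z'$ modulo $\gcd(t_1,t_2)$. So the set
$\{z : 0\le z<t_1\,\land\,\exists a\,\exists b\;(z=t_1a+t_2b)\}$ has $t_1/\gcd(t_1,t_2)$
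elements.
\end{eg}

\subsection{$1$-parametric Presburger arithmetic}
For $k=1$ the answer to Question~\ref{q:main} is always yes. Bogart, Goodrick, and Woods
\cite{BGW} showed that $|S_t|$, where finite, eventually agrees with a quasi-polynomial.
More recently, Mansutti and Starchak \cite{MS} obtained quantifier elimination by adding
integer division by polynomials in $t$ to the language.

\subsection{$2$-parametric Presburger arithmetic}
For $k=2$ the answer is no in general, unless $\poly=\NP$. This is the main theorem of
Bogart, Goodrick, Nguyen, and Woods \cite{BGNW}. The earlier proofs that we know of are
the two in that paper, and both have three stages.
\begin{enumerate}
\item Deciding whether a list of arithmetic progressions fails to cover an interval is
$\NP$-complete, by Stockmeyer and Meyer \cite{SM}.
\item Nguyen and Pak \cite{NP} encode such a list, modulo an integer $M$, in the lattice
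polygon attached to a continued fraction $p/q$. They find the partial quotients by solving
a succession of linear congruences, inserting an extra edge to pass from each progression
to the next. The result is a hard formula with three parameters $p,q,M$.
\item The three parameters are simulated by two \cite{BGNW}. One version combines a device
of Glivick\'y and Pudl\'ak \cite{GP} with auxiliary definitions of $p$ and
$\lfloor p/q\rfloor$. The other uses size bounds from quantifier elimination.
\end{enumerate}

\subsection{Summary of results}
We give a direct proof of the theorem of \cite{BGNW}, in the following form.

\begin{thm}\label{thm:main}
There is a $2$-parametric $\Sigma_2$ PA family of finite sets $S_{t_1,t_2}\subseteq\Z$
whose counting function is $\sharpP$-hard. Thus if $\poly\ne\NP$, or even just
$\FP\ne\sharpP$, no polynomial-time algorithm computes $|S_{t_1,t_2}|$ from $(t_1,t_2)$.
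\end{thm}

The same construction yields the two consequences drawn in \cite{BGNW}.

\begin{cor}\label{cor:nonempty}
There is a $2$-parametric $\Pi_2$ PA family $T_{t_1,t_2}$ for which deciding whether
$|T_{t_1,t_2}|>0$ is $\NP$-hard.
\end{cor}

\begin{cor}\label{cor:qe}
If $\poly\ne\NP$, then no expansion of $2$-parametric PA by polynomial-time computable
predicates admits quantifier elimination.
\end{cor}

Two observations make the proof short. First, it is enough to encode \emph{subgroups} of
$\Z/M\Z$ in place of arbitrary progressions. An edge consisting of exactly $M$ equal steps
ends, modulo $M$, where it began. So there are no connecting edges to insert and no
congruences to solve: the subgroups generated by $e_1<\dots<e_m$ are encoded by the
explicit continued fraction
\begin{equation}\label{eq:cf}
t_1/t_2=[\,e_1;\;M,\;e_2-e_1,\;M,\;\dots,\;e_m-e_{m-1},\;M\,].
\end{equation}
Second, the polygon depends only on the ratio $t_1/t_2$. This leaves $\gcd(t_1,t_2)$ free
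to carry $M$, and a third parameter never appears.

Several ingredients are borrowed. Reading the polygon of a continued fraction modulo $M$
is the idea of Nguyen and Pak \cite{NP}, and our formula $\Irr$ is a variant of their
empty-parallelogram condition. Congruence modulo $\gcd(t_1,t_2)$ is already used in
\cite[\S2]{BGNW}, with different parameters. Lemma~\ref{lem:irr} is a form of the
classical description of the Hilbert basis of a plane cone (see \cite[\S1.6]{Oda}).
Encoding subsets by residues and by divisibility goes back at least to \cite{SM} and to
Plaisted \cite{Pl}, and our coprime moduli are modeled on those of G\"odel's
$\beta$-function. We prove what we need of all this. The only results we quote are the
hardness of two standard graph problems, one for the theorem and one for the corollaries.

\subsection{Structure of the rest of the paper}
Section~2 gives the formula, determines the sets it defines, and deduces the theorem and
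then the corollaries. No facts about continued fractions are assumed there. Section~3
compares the formula with the known tractable cases.

\section{Proof of Theorem \ref{thm:main} and its corollaries}

We reduce from the following problem. A set of vertices in a graph is \emph{independent}
if no two of them are adjacent.

\begin{thm}[Valiant \cite{Va}, Provan and Ball \cite{PB}]\label{thm:IS}
Computing the number $i(G)$ of independent sets, of all sizes, in a given finite simple
graph $G$ is $\sharpP$-complete under polynomial-time Turing reductions.
\end{thm}

For $\bt=(t_1,t_2)$ and $\bx=(x_1,x_2)$, let
\[
L_\bt(\bx)=\det(\bx,\bt)=t_2x_1-t_1x_2,
\qquad
C_\bt=\{\bx\in\Z^2 \;:\; x_1>0\;\land\;x_2\ge0\;\land\;L_\bt(\bx)\ge0\}.
\]
The set $C_\bt$ is closed under addition. When $t_1,t_2>0$, it consists of the nonzero
lattice points of the cone spanned by $(1,0)$ and $\bt$. An element of $C_\bt$ is
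\emph{irreducible} if it is not a sum of two elements of $C_\bt$. This is expressed by
\[
\Irr_\bt(\bx):\qquad
\bx\in C_\bt\;\land\;\forall\by\;\lnot\big(\by\in C_\bt\;\land\;\bx-\by\in C_\bt\big).
\]
Our family is
\begin{equation}\label{eq:S}
S_\bt=\big\{z\in\Z \;:\; 0\le z<t_1\;\land\;\exists\bx\,\exists a\,\exists b\;
\big(\Irr_\bt(\bx)\;\land\;z+1=x_1+t_1a+t_2b\big)\big\}.
\end{equation}
It is $\Sigma_2$, with prefix $\exists x_1,x_2,a,b\;\forall y_1,y_2$, and $S_\bt$ is
finite for every $\bt\in\Z^2$.

\begin{lem}\label{lem:irr}
Let $\bv_0=(1,0),\bv_1,\dots,\bv_N\in\Z^2$, with $N\ge1$, and let $\bt$ be a positive
integer multiple of $\bv_N$. Suppose that $\det(\bv_k,\bv_{k+1})=1$ for all $k<N$, and
that along the sequence the first coordinate strictly increases while $L_\bt$ strictly
decreases. Then the irreducible elements of $C_\bt$ are exactly $\bv_0,\dots,\bv_N$.
\end{lem}

\begin{proof}
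The first coordinates and the determinants are positive, so the slopes of the $\bv_k$
increase from $0$ to $t_2/t_1$. Hence every $\bv_k$ lies in $C_\bt$, and every
$\bx\in C_\bt$ lies in the cone spanned by some pair $\bv_k,\bv_{k+1}$. This pair is a
basis of $\Z^2$, so $\bx$ is a sum of copies of $\bv_k$ and $\bv_{k+1}$. Thus the $\bv_k$
generate $C_\bt$ under addition, and no other element is irreducible.

If $\bv_k$ were reducible, we could therefore write $\bv_k=\bv_j+\by$ for some $j$ and
some $\by\in C_\bt$. But $y_1>0$ forces $j<k$, whereas $L_\bt(\by)\ge0$ forces $j\ge k$.
\end{proof}

\begin{prop}\label{prop:multiples}
Given integers $0<e_1<\dots<e_m$, with $m\ge1$, and a positive common multiple $M$ of
them, one can compute in polynomial time positive integers $t_1,t_2$ such that
$\gcd(t_1,t_2)=M$ and
\[
S_\bt=\{z\in\Z \;:\; 0\le z<t_1,\ \text{and $e_i\mid z$ for some $i$}\}.
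\]
\end{prop}

\begin{proof}
Put $e_0=0$, $\bu_0=(1,0)$, and $\bw_0=(0,1)$. For $i=1,\dots,m$, let
\begin{equation}\label{eq:rec}
\bw_i=\bw_{i-1}+(e_i-e_{i-1})\,\bu_{i-1},
\qquad
\bu_i=\bu_{i-1}+M\,\bw_i,
\end{equation}
and set $\bt=M\bu_m$. Each of these $2m$ operations adds to one vector a multiple of the
other, with multiplier between $1$ and $M$. So the entries of the $\bu_i$ and $\bw_i$ are
at most $(M+1)^{2m}$, and the computation takes polynomial time. The entries are positive
for $i\ge1$. The operations also preserve the determinant:
\[
\det(\bu_{i-1},\bw_i)=\det(\bu_i,\bw_i)=1.
\]
In particular $\bu_m$ has coprime entries, so $\gcd(t_1,t_2)=M$.

Walk from $\bu_0$ to $\bu_m$ by taking $M$ steps $\bw_1$, then $M$ steps $\bw_2$, and so
on. The points visited are
\begin{equation}\label{eq:walk}
\bu_{i-1}+j\,\bw_i \qquad (1\le i\le m,\;\;0\le j\le M).
\end{equation}
We check the hypotheses of Lemma~\ref{lem:irr} for this walk. Two consecutive points have
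determinant $\det(\bu_{i-1},\bw_i)=1$, and each step increases the first coordinate. By
\eqref{eq:rec}, the vectors $\bw_{i+1},\dots,\bw_m$ are nonnegative combinations of
$\bu_i$ and $\bw_i$. Hence $\bu_m=\bu_i+M(\bw_{i+1}+\dots+\bw_m)$ equals
$\alpha\bu_i+\beta\bw_i$ with $\alpha\ge1$, and
\[
L_\bt(\bw_i)=M\det(\bw_i,\bu_m)=-M\alpha<0.
\]
So each step decreases $L_\bt$. By the lemma, the irreducible elements of $C_\bt$ are
exactly the points \eqref{eq:walk}.

Modulo $M$, the recurrence gives $\bu_i\equiv(1,0)$, and then $\bw_i\equiv(e_i,1)$. The
point \eqref{eq:walk} thus has first coordinate congruent to $1+je_i$. By
Example~\ref{ex:gcd}, an integer $z\in[0,t_1)$ lies in $S_\bt$ if and only if
$z\equiv je_i\pmod M$ for some $i$ and some $0\le j\le M$. Since $e_i\mid M$, this holds
exactly when some $e_i$ divides $z$.
\end{proof}

\begin{eg}
Take $e_1=2$, $e_2=3$, and $M=6$. Then $\bw_1=(2,1)$, $\bu_1=(13,6)$, $\bw_2=(15,7)$, and
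$\bu_2=(103,48)$, so $\bt=(618,288)$. The irreducible elements have first coordinates
$1,3,5,\dots,13,28,43,\dots,103$. Subtracting $1$ and reducing modulo $6$ leaves
$\{0,2,3,4\}$, the residues of the multiples of $2$ or $3$.
\end{eg}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $G$ be a graph on the vertices $1,\dots,n$. We may assume that it has an edge, since
otherwise $i(G)=2^n$. Put
\begin{equation}\label{eq:moduli}
K=3\cdot5\cdots(2n+1),
\qquad
q_v=2+(2v+1)K\quad(1\le v\le n),
\qquad
M=q_1\cdots q_n.
\end{equation}
These numbers have binary length polynomial in $n$. The $q_v$ are odd, and they are
pairwise coprime. Indeed, a prime dividing $q_u$ and $q_v$, with $u\ne v$, is odd and
divides $2(u-v)K$. Every odd prime less than $n$ divides $K$, so this prime divides $K$,
which contradicts $q_v\equiv2\pmod K$.

Apply Proposition~\ref{prop:multiples} to $M$ and the sorted list of products $q_uq_v$,
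one for each edge $uv$. An integer $z\in[0,t_1)$ lies outside $S_\bt$ exactly when the set
$I(z)=\{v: q_v\mid z\}$ is independent. By the Chinese remainder theorem, each set $I$ of
vertices equals $I(z)$ for exactly $\prod_{v\notin I}(q_v-1)$ residues $z$ modulo $M$.
Each residue occurs $t_1/M$ times in $[0,t_1)$. Since $q_v-1\equiv1\pmod K$, we obtain
\[
\frac{M}{t_1}\big(t_1-|S_\bt|\big)
\;=\;\sum_{I\text{ independent}}\;\prod_{v\notin I}(q_v-1)
\;\equiv\; i(G)\pmod K.
\]
As $i(G)\le2^n<K$, the remainder of the left side modulo $K$ is $i(G)$. So one evaluation
of $|S_\bt|$ yields $i(G)$ in polynomial time, and the counting function is $\sharpP$-hard
by Theorem~\ref{thm:IS}. A polynomial-time algorithm for it would give one for every
function in $\sharpP$, and hence $\poly=\NP$.
\end{proof}

The theorem is now proved. For the corollaries we need to refer to each $e_i$ separately,
which we do by measuring a step of the walk.

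\begin{lem}\label{lem:D}
There is a fixed $2$-parametric $\Sigma_2$ formula $D_\bt(e,z)$ such that, for $\bt$
constructed as in Proposition~\ref{prop:multiples}, $D_\bt(e,z)$ holds if and only if
$e\in\{e_1,\dots,e_m\}$ and $e\mid z$.
\end{lem}

\begin{proof}
List the points \eqref{eq:walk} in order as $\bv_0,\dots,\bv_N$. The universal formula
\[
\Next_\bt(\bx,\bx'):\quad
\Irr_\bt(\bx)\land\Irr_\bt(\bx')\land x_1<x_1'\land
\forall\by\,\big[(\by\in C_\bt\land y_1<x_1')\to L_\bt(\by)\ge L_\bt(\bx)\big]
\]
holds exactly for the pairs $(\bv_k,\bv_{k+1})$. To see this, let $\bx=\bv_k$ and
$\bx'=\bv_l$ with $k<l$. If $l>k+1$, then $\by=\bv_{k+1}$ violates the last clause. If
$l=k+1$, then any $\by\in C_\bt$ with $y_1<x_1'$ is a nonempty sum of points $\bv_j$ with
$j\le k$, so $L_\bt(\by)\ge L_\bt(\bv_k)$.

Writing $\equiv$ for the existential formula of Example~\ref{ex:gcd}, let $D_\bt(e,z)$ be
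\[
e>0\;\land\;\forall a,b\;\lnot(0<t_1a+t_2b<e)\;\land\;
\exists\bx,\bx'\,\big[\Next_\bt(\bx,\bx')\land x_1'-x_1\equiv e\land x_1\equiv z+1\big].
\]
The first two clauses say that $1\le e\le M$. The third says that $e\equiv e_i$ and
$z\equiv je_i$ modulo $M$ for some $i$ and some $0\le j<M$. Together they say that $e=e_i$
and $e_i\mid z$ for some $i$.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{cor:nonempty} and \ref{cor:qe}]
Let $T_\bt$ be the set of integers $z\in[0,t_1)$ satisfying the $\Pi_2$ formula
\[
\forall e,c\;\Big[\big(0\le c<e\;\land\;D_\bt(e,z-c)\big)\;\to\;
\big(c\le2\;\leftrightarrow\;\exists h\;(e=3h+2)\big)\Big].
\]
Given a graph $G$ on $1,\dots,n$, take $q_v$ and $M$ as in \eqref{eq:moduli}. Apply
Proposition~\ref{prop:multiples} to the sorted list consisting of all the $q_v$ together
with the products $q_uq_v$ for the edges $uv$. Since $3\mid K$, the former are $2$ and the
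latter are $1$ modulo $3$. So the formula says that $(z\bmod q_v)\le2$ for every vertex
$v$, and that $(z\bmod q_uq_v)>2$ for every edge $uv$. Equivalently,
$v\mapsto(z\bmod q_v)$ is a proper coloring of $G$ with the colors $0,1,2$.

By the Chinese remainder theorem, every such coloring comes from some $z$ with
$0\le z<M\le t_1$. Thus $T_\bt$ is nonempty if and only if $G$ is $3$-colorable. Deciding
$3$-colorability is $\NP$-complete \cite{GJS}, which proves Corollary~\ref{cor:nonempty}.

If an expansion by polynomial-time predicates admitted quantifier elimination, the
sentence $\exists z\,(z\in T_\bt)$ would be equivalent to a fixed Boolean combination of
polynomial-time conditions on $\bt$. This would give $\poly=\NP$, proving
Corollary~\ref{cor:qe}.
\end{proof}

\section{Summary of Complexity Results}

The hard family \eqref{eq:S} has two parameters, one quantifier alternation, and an order
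relation. As discussed in \cite[\S5]{BGNW}, giving up any one of these makes counting easy
for every fixed formula.
\begin{itemize}
\item With one parameter, the counting function is eventually a quasi-polynomial
\cite{BGW}.
\item With a single block of like quantifiers, counting takes polynomial time for any
number of parameters, as a consequence of \cite{BW}. In particular, the irreducible
elements of $C_\bt$ are easy to count. The proof above shows that the residues of their
first coordinates modulo $\gcd(t_1,t_2)$ are hard to count.
\item With equations in place of inequalities, counting takes polynomial time for any
number of parameters and alternations \cite[\S4]{BGNW}.
\end{itemize}

\begin{thebibliography}{99}

\bibitem{BW} A.~Barvinok and K.~Woods,
Short rational generating functions for lattice point problems,
\emph{J. Amer. Math. Soc.} 16 (2003), 957--979.

\bibitem{BGNW} T.~Bogart, J.~Goodrick, D.~Nguyen, and K.~Woods,
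Parametric Presburger arithmetic: complexity of counting and quantifier elimination,
\emph{Math. Log. Quart.} 65 (2019), 237--250; arXiv:1802.00974.

\bibitem{BGW} T.~Bogart, J.~Goodrick, and K.~Woods,
Parametric Presburger arithmetic: logic, combinatorics, and quasi-polynomial behavior,
\emph{Discrete Analysis} (2017); arXiv:1608.08520.

\bibitem{GJS} M.~R.~Garey, D.~S.~Johnson, and L.~Stockmeyer,
Some simplified NP-complete graph problems,
\emph{Theoret. Comput. Sci.} 1 (1976), 237--267.

\bibitem{GP} P.~Glivick\'y and P.~Pudl\'ak,
A wild model of linear arithmetic and discretely ordered modules,
\emph{Math. Log. Quart.} 63 (2017), 501--508.

\bibitem{MS} A.~Mansutti and M.~R.~Starchak,
One-parametric Presburger arithmetic has quantifier elimination,
in \emph{Proc. MFCS 2025}; arXiv:2506.23730.

\bibitem{NP} D.~Nguyen and I.~Pak,
Short Presburger arithmetic is hard,
in \emph{Proc. 58th FOCS} (2017); arXiv:1708.08179.

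\bibitem{Oda} T.~Oda,
\emph{Convex Bodies and Algebraic Geometry}, Springer, 1988.

\bibitem{Pl} D.~A.~Plaisted,
New NP-hard and NP-complete polynomial and integer divisibility problems,
\emph{Theoret. Comput. Sci.} 31 (1984), 125--138.

\bibitem{PB} J.~S.~Provan and M.~O.~Ball,
The complexity of counting cuts and of computing the probability that a graph is connected,
\emph{SIAM J. Comput.} 12 (1983), 777--788.

\bibitem{SM} L.~J.~Stockmeyer and A.~R.~Meyer,
Word problems requiring exponential time,
in \emph{Proc. 5th STOC} (1973), 1--9.

\bibitem{Va} L.~G.~Valiant,
The complexity of enumeration and reliability problems,
\emph{SIAM J. Comput.} 8 (1979), 410--421.

\end{thebibliography}

\end{document}
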